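\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand\bR{\mathbb{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cS{\mathcal{S}}
\newcommand\PSL{\mathsf{PSL}}
\newcommand\vol{\operatorname{vol}}
\newcommand\dTh{d_{\mathrm{Th}}}
\newcommand\dWP{d_{\mathrm{WP}}}

\begin{document}
\title[Mean volumes of Thurston balls]{The mean volumes of the Thurston balls are powers of the hyperbolic sine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact volume formula on the Hitchin-Riemann moduli space of the rank two group $\mathsf{PSO}_0(2,2)$. In classical terms, the Weil-Petersson volume of a ball of radius $R$ in Thurston's metric, averaged over its center, is a constant multiple of $\sinh^{6g-6+2n}R$. This holds for every genus $g$, every number $n$ of punctures and every $R>0$. The constant is the mean volume of the tangent unit ball. We compute it for the punctured torus and determine it up to an exponential factor for all closed surfaces. The proof averages a primitive of the difference of two Weil-Petersson forms along periodic Goldman flows.
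\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be an oriented surface of genus $g$ with $n$ punctures, and assume that $m:=3g-3+n\ge 1$. Let $\cT$ be its Teichm\"uller space, $\Gamma$ the group of transformations of $\cT$ induced by the pure mapping class group, and $\cM=\cT/\Gamma$ the Riemann moduli space. The Weil-Petersson volume of $\cM$ is finite, and it has an exact theory due to Mirzakhani \cite{Mir07}.

In higher rank, Choi and Jung \cite{CJ} showed that the quotient of a Hitchin component by the mapping class group, the \emph{Hitchin-Riemann moduli space}, has infinite Atiyah-Bott-Goldman volume. For $\PSL_d(\bR)$ with $d\ge3$, so does its thick part \cite{AKKLJ}. A higher rank version of Mirzakhani's theory must therefore describe how this infinite volume is distributed. For $\mathsf{SL}_3(\bR)$, volume bounds for subsets of bounded geometry or area are due to Sun \cite{Sun} and to Li, Liu, Su and Sun (see \cite[\S1.1]{Cao}). Cao \cite{Cao} found the exact distribution of the Blaschke area, using the fact that it generates a Hamiltonian circle action.

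We obtain an exact distribution for an invariant of a different kind, which is read off from the length spectrum and is not even smooth. Take
\[
\mathsf{G}=\mathsf{PSO}_0(2,2)=\PSL_2(\bR)\times\PSL_2(\bR).
\]
Its Hitchin component is $\cT\times\cT$, and its Hitchin-Riemann moduli space is $\cN=(\cT\times\cT)/\Gamma$. Up to normalization, the Atiyah-Bott-Goldman volume is the product $\nu$ of the two Weil-Petersson volumes \cite{Gol84}. At $(X,Y)$, the Jordan projection of a curve $\gamma$ is the pair of lengths $(\ell_\gamma(X),\ell_\gamma(Y))$. The upper edge of Benoist's limit cone \cite{Ben} thus has slope $\exp\dTh(X,Y)$, where
\[
\dTh(X,Y)=\log\sup_{\gamma\in\cS}\frac{\ell_\gamma(Y)}{\ell_\gamma(X)}
\]
is Thurston's asymmetric metric \cite{Thu} and $\cS$ is the set of essential simple closed curves. Put
\begin{align*}
\cN_R&=\{(X,Y)\mid \dTh(X,Y)\le R\}/\Gamma,\\
B(X,R)&=\{Y\in\cT\mid \dTh(X,Y)\le R\},\\
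P_X&=\{v\in T_X\cT\mid d\ell_\gamma(v)\le\ell_\gamma(X)\text{ for all }\gamma\in\cS\}.
\end{align*}
The set $P_X$ is the unit ball of Thurston's norm. We write $\vol$, or $dX$, for the Weil-Petersson volume on $\cT$, on $\cM$ and on tangent spaces.

\begin{thm}[Main Theorem]\label{thm:main}
The number $c_S=\int_{\cM}\vol(P_X)\,dX$ is positive and finite, and for every $R>0$,
\[
\nu(\cN_R)=\int_{\cM}\vol B(X,R)\,dX=c_S\,\sinh^{6g-6+2n}R.
\]
\end{thm}

So, on average, Thurston balls obey the volume law of complex hyperbolic space of the same dimension, at every radius. We deduce a mean value formula of Siegel type for the mapping class group, and an exact relation between the smallest and the largest scales of the metric.

\begin{cor}\label{cor}
\leavevmode
\begin{itemize}
\item[(i)] For every $R>0$,
\[
\int_{\cM}\int_{\cM}\#\{\phi\in\Gamma\mid \dTh(X,\phi Y)\le R\}\,dY\,dX=c_S\sinh^{2m}R.
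\]
\item[(ii)] The limit $a(X)=\lim_{R\to\infty}e^{-2mR}\vol B(X,R)$ exists for every $X$, and
\[
\int_{\cM}a(X)\,dX=2^{-2m}\int_{\cM}\vol(P_X)\,dX.
\]
\end{itemize}
\end{cor}

The closest earlier results are asymptotic. Rafi and Souto \cite{RS} found the leading term, as $R\to\infty$, of the count in (i) for fixed $X$ and $Y$. Arana-Herrera \cite{AH} added a power saving error term. For the Teichm\"uller metric, the asymptotics are due to Athreya, Bufetov, Eskin and Mirzakhani \cite{ABEM}. Those results hold for each center, whereas ours is an average. On the other hand, we know of no earlier exact formula at finite radius in higher genus. Exactness also yields estimates that are uniform in both the radius and the genus.

\begin{thm}\label{thm:const}
Let $\overline V(R)=\vol(\cM)^{-1}\int_{\cM}\vol B(X,R)\,dX$.
\begin{itemize}
\item[(i)] For the once-punctured torus, $c_S=\pi^4/3$ and $\overline V(R)=2\pi^2\sinh^2R$.
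\item[(ii)] There is an absolute constant $C$ such that, for every closed surface of genus $g\ge2$ and every $R>0$,
\[
(C^{-1}\sinh R)^{6g-6}\le\overline V(R)\le(C\sinh R)^{6g-6}.
\]
\end{itemize}
\end{thm}

Our group $\mathsf{G}$ is not simple, and we do not obtain a formula for simple groups of higher rank. Nor do we have a closed expression for $c_S$ in general.

The idea of the proof is as follows. Let $\omega_1,\omega_2$ be the Weil-Petersson forms of the two factors. The form $e^R\omega_1-e^{-R}\omega_2$ has volume $\nu$, and its cohomology class on $\cN$ is $2\sinh R\,[\omega_1]$. Almost all of the boundary of $\cN_R$ consists of faces on which one simple closed curve is maximally stretched. Twisting both surfaces along that curve fills the face with circles, and these circles are the characteristics of the form. One may then hope that the volume depends only on the cohomology class, as in the theorem of Duistermaat and Heckman \cite{DH}. There is no global circle action and the boundary is not smooth, so we argue instead by a direct integration by parts. The twist circles themselves are those used by Mirzakhani \cite{Mir07}.

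\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects facts about the two metrics on $\cT$ and controls the thin part of $\cN_R$. In Section~\ref{sec:flows}, we show that the faces are invariant under Goldman flows, construct an invariant primitive of $\omega_1-\omega_2$, and compute its periods. Section~\ref{sec:proof} turns this into a differential equation for $\nu(\cN_R)$ and proves the results above. Section~\ref{sec:questions} lists two questions.

\section{The Thurston and Weil-Petersson metrics}\label{sec:prelim}

From now on, $r$ denotes the function $\dTh$ on $\cT\times\cT$ and on $\cN$. Integrals over quotients are integrals over measurable fundamental domains. If $\mathcal D$ is one for $\cM$, then $\mathcal D\times\cT$ is one for $\cN$. This gives the first equality in Theorem~\ref{thm:main}. The letter $C$ denotes positive constants that may change from line to line.

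\subsection{Coordinates}\label{sec:coord}
In Fenchel-Nielsen coordinates, the Weil-Petersson form is $\omega=\sum_{i=1}^m d\ell_i\wedge d\tau_i$ \cite{Wol85}. Hence $\vol=\omega^m/m!$ is Lebesgue measure. We scale the Weil-Petersson metric so that $\omega$ is its K\"ahler form.

\begin{thm}[{\cite[Theorem 1.1]{BBFS}}]\label{thm:convex}
For a suitable choice of the origin of the twists, the length of every closed geodesic is a convex function of the Fenchel-Nielsen coordinates $\cT\cong\bR_{>0}^m\times\bR^m$.
\end{thm}

We call these \emph{convex coordinates}. Their twists differ from the usual ones by smooth functions of the lengths, so $\vol$ is still Lebesgue measure.

Measured laminations are compactly supported throughout. We use two facts due to Kerckhoff \cite{Ker83,Ker85}. First, the length $\ell_\mu$ of a measured lamination is real analytic on $\cT$, and it depends continuously on $\mu$ together with its derivatives. Second, the earthquake vector $e_\mu$ satisfies $d\ell_\mu(e_\mu)=0$ and
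\begin{equation}\label{eq:cos}
d\ell_\beta(e_\mu)=\int_\beta\cos\vartheta\,d\mu
\end{equation}
for every closed geodesic $\beta$, where $\vartheta\in(0,\pi)$ is the angle from $\beta$ to the leaves.

\subsection{The Thurston metric}

\begin{thm}[\cite{Thu}]\label{thm:thurston}
Let $X,Y\in\cT$ and $k=e^{r(X,Y)}$.
\begin{itemize}
\item[(i)] We have $1\le k<\infty$, and $\ell_\mu(Y)=k\,\ell_\mu(X)$ for some non-zero measured lamination $\mu$.
\item[(ii)] One can go from $X$ to $Y$ by finitely many stretch segments of total length $r(X,Y)$. The stretch maps compose to a $k$-Lipschitz homeomorphism $f\colon X\to Y$ respecting the markings. It carries each leaf of each $\mu$ as in (i) onto the corresponding leaf in $Y$, with constant speed $k$.
\end{itemize}
\end{thm}

In particular, $\ell_\beta(Y)\le k\,\ell_\beta(X)$ for all closed geodesics $\beta$, simple or not. The next statement is also Thurston's \cite[\S10]{Thu}. Our argument rests on it, so we include a proof.

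\begin{prop}\label{prop:ae}
For every $X$ and almost every $Y$, the supremum defining $r(X,Y)$ is attained by some $\gamma\in\cS$.
\end{prop}

\begin{proof}
The function $K(Y)=e^{r(X,Y)}$ is convex in convex coordinates. By Alexandrov's theorem, it has a second order Taylor expansion almost everywhere. Let $Y$ be such a point, put $k=K(Y)$, and suppose that no $\gamma\in\cS$ attains the supremum. Replacing the lamination of Theorem~\ref{thm:thurston}(i) by one of its components, we get a minimal $\mu$ without closed leaves such that $\ell_\mu(Y)=k\,\ell_\mu(X)$.

Since $K\ge\ell_\mu/\ell_\mu(X)$ with equality at $Y$, we have $dK(e_\mu)=0$ at $Y$. For every closed geodesic $\beta$ and all small real $h$, convexity then gives
\begin{equation}\label{eq:alex}
\ell_\beta(Y)+h\,d\ell_\beta(e_\mu)\le\ell_\beta(Y+he_\mu)\le(k+Ch^2)\,\ell_\beta(X),
\end{equation}
where $C$ and the range of $h$ do not depend on $\beta$. We will contradict this.

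Let $J$ be a short geodesic arc in $X$, transverse to $\mu$ and of positive mass. The support of $\mu$ meets $J$ in a set of zero length \cite{BS}. All but finitely many of the complementary gaps are successive passages of finitely many spikes through $J$. Their lengths $g_i$ therefore decay exponentially, and $\sum g_i^{1/3}<\infty$. Map $J$ onto $[0,\mu(J)]$ by the transverse measure, and put an atom of weight $g_i^{1/3}$ at the image of the $i$th gap. The resulting finite measure is singular, so its derivative vanishes almost everywhere. As $\sum g_i\le(\sum g_i^{1/3})^3$ for any set of gaps, $\mu$-almost every $p\in J$ has the following property: if $p'\in J$ lies in the support and $[p,p']$ has length $\epsilon$ and mass $\delta$, then
\begin{equation}\label{eq:tiny}
\epsilon=o(\delta^3)\qquad\text{as }\delta\to0.
\end{equation}

The first return map of the leaves to $J$ preserves Lebesgue measure on two copies of $[0,\mu(J)]$, one for each direction of crossing. Its return times are bounded, since $\mu$ is minimal. By Boshernitzan's theorem \cite{Bos}, almost every point $x$ of such a system $T$ satisfies $\liminf_j j\,|T^jx-x|<\infty$. Hence, for a typical $p$, there are arbitrarily long leaf segments $I$ from $p$ to points $p'\in J$, crossing $J$ in the same direction at both ends, whose lengths satisfy $L\le C/\delta$. Here $\delta>0$, because no leaf is closed and $p$ is not an endpoint of a gap.

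Close up $I$ along $J$ to get a curve $\beta$, so that $\ell_\beta(X)\le L+\epsilon$. The leaves through $p$ and $p'$ stay $O(\epsilon)$-close for unit time, and so do their images under the map $f$ of Theorem~\ref{thm:thurston}. Thus $f(I)$ is a geodesic segment of length $kL$ whose initial and final unit tangent vectors are $O(\epsilon)$-close. By the closing lemma, the geodesic $\beta$ in $Y$ is $O(\epsilon)$-close to $f(I)$ in the unit tangent bundle, and
\begin{equation}\label{eq:close}
\ell_\beta(Y)\ge kL-C\epsilon\ge k\,\ell_\beta(X)-C\epsilon.
\end{equation}

In the universal cover of $Y$, let $\lambda$ be the oriented leaf containing a lift of $f(I)$, and let $b$ be the deck transformation defined by $\beta$. Near the end of this lift, $b\lambda$ runs alongside $\lambda$ in the same direction, say on its left. Then $b$ maps the left half-plane of $\lambda$ into itself. The axis of $b$ is not asymptotic to $\lambda$, as no leaf is closed, so it crosses $\lambda$ from right to left. The leaves meeting the axis between $\lambda$ and $b\lambda$ are those separating $\lambda$ from $b\lambda$, and their mass is $\delta$. Near the end of the lift, each of them is $O(\epsilon)$-close to the axis in the unit tangent bundle. So the axis crosses each of them from right to left at an angle $O(\epsilon)$. By \eqref{eq:cos}, $|d\ell_\beta(e_\mu)|\ge\delta/2$.

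Choosing the sign of $h$ in \eqref{eq:alex} and using \eqref{eq:close}, we get
\[
|h|\,\delta/2\le Ch^2/\delta+C\epsilon.
\]
For $|h|=\delta^2/(4C)$ this says that $\epsilon\ge\delta^3/(16C^2)$, contrary to \eqref{eq:tiny}.
\end{proof}

\subsection{The Weil-Petersson metric}
This metric is negatively curved \cite{Wol86}, and any two points of $\cT$ are joined by a unique geodesic \cite{Wol87}. There are no conjugate points, so the geodesic depends smoothly on its endpoints.

A vector $v\in T_X\cT$ is represented by a first order variation $\operatorname{Re}q$ of the hyperbolic metric, where $q$ is an integrable holomorphic quadratic differential. The norm $|v|$ is an absolute multiple of the $L^2$-norm of the pointwise hyperbolic norm $|q|$. The first variation of length is $d\ell_\gamma(v)=\frac12\int_\gamma\operatorname{Re}q(\dot\gamma,\dot\gamma)$, so
\begin{equation}\label{eq:sup}
|d\log\ell_\gamma(v)|\le\tfrac12\max_\gamma|q|.
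\end{equation}
Let $s(X)$ be the minimum of $1$ and the lengths $\ell_\gamma(X)$, $\gamma\in\cS$.

\begin{lem}\label{lem:grad}
We have $|d\log\ell_\gamma|\le C/s$ on $\cT$, with $C$ independent of $\gamma\in\cS$. In particular, $r$ and $\log s$ are locally Lipschitz, and $|d\log s|\le C/s$ almost everywhere.
\end{lem}

\begin{proof}
A simple closed geodesic avoids the cusp neighborhoods of area $2$. The injectivity radius along it is therefore at least $s/2$. The mean value inequality on discs of that radius gives $\max_\gamma|q|\le C|v|/s$. Now apply \eqref{eq:sup}.
\end{proof}

\subsection{The thin part}

\begin{lem}\label{lem:thin}
Let $R>0$.
\begin{itemize}
\item[(i)] The distance $\dWP(X,Y)$ is bounded on $\cN_R$.
\item[(ii)] For each $\epsilon_0>0$, the subset $\{s(X)\ge\epsilon_0\}$ of $\cN_R$ is compact.
\item[(iii)] The function $s(X)^{-1}+s(Y)^{-1}$ is $\nu$-integrable on $\cN_R$. In particular, $\nu(\cN_R)<\infty$.
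\end{itemize}
\end{lem}

\begin{proof}
Constants here depend on $S$ and $R$. Given a pants decomposition $\alpha_1,\dots,\alpha_m$, choose curves $\beta_i\in\cS$ that meet $\alpha_i$ the least possible positive number $n_i\in\{1,2\}$ of times and miss the other $\alpha_j$. Measure $\tau_i$ from the position in which $\beta_i$ is shortest. The formulas for the one-holed torus and the four-holed sphere \cite[\S3.3]{Bus} have the form
\begin{equation}\label{eq:dual}
\cosh(\ell_{\beta_i}/2)=A_i+A_i'\cosh(n_i\tau_i/2).
\end{equation}
Here $A_i\ge0$ and $A_i'\ge1$ depend only on $\ell_1,\dots,\ell_m$, and they are $O(\ell_i^{-2})$ while these lengths are bounded above. By \eqref{eq:dual} and the collar lemma,
\begin{equation}\label{eq:lower}
\ell_{\beta_i}\ge\max\{|\tau_i|,\log(1/\ell_i)\}\qquad\text{on }\cT.
\end{equation}

By Bers' theorem, $\cM$ is covered by finitely many boxes
\[
Q=\{0<\ell_i\le C,\ 0\le\tau_i\le\ell_i\}.
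\]
So we may assume that $X\in Q$ and $Y\in B(X,R)$. Denote the coordinates of $Y$ by $\ell_i',\tau_i'$. Then $\ell_i'\le C$. The set of surfaces on which all the $\alpha_i$ have length at most $C$ has finite Weil-Petersson diameter \cite[Proposition 2.2]{Bro}. This proves (i).

Put $\epsilon=\min\{1,\ell_1,\dots,\ell_m\}$ and $\Lambda=1+\log(1/\epsilon)$. By \eqref{eq:dual}, $\ell_{\beta_i}(X)\le C\Lambda$, and hence $\ell_{\beta_i}(Y)\le C\Lambda$. By \eqref{eq:lower},
\begin{equation}\label{eq:box}
e^{-C\Lambda}\le\ell_i'\le C,\qquad|\tau_i'|\le C\Lambda.
\end{equation}
As $\epsilon\ge s(X)$, this proves (ii).

Every curve in $\cS$ other than the $\alpha_i$ crosses one of them. By the collar lemma, $s(X)^{-1}\le C/\epsilon$ and $s(Y)^{-1}\le C\sum_i1/\ell_i'$. Integrating over the box \eqref{eq:box},
\[
\int_{B(X,R)}\bigl(s(X)^{-1}+s(Y)^{-1}\bigr)\,dY\le C\Lambda^m(\epsilon^{-1}+\Lambda).
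\]
Integration over the twists in $Q$ contributes the factor $\prod\ell_i\le C\epsilon$. All powers of $\Lambda$ are integrable in the lengths, and (iii) follows.
\end{proof}

\section{Goldman flows}\label{sec:flows}

\subsection{Faces and their flows}
For $\gamma\in\cS$, put
\[
r_\gamma(X,Y)=\log\frac{\ell_\gamma(Y)}{\ell_\gamma(X)},\qquad F_\gamma=\{r=r_\gamma\}\subset\cT\times\cT.
\]
We call the closed set $F_\gamma$ the \emph{face} of $\gamma$. Let $\Gamma_\gamma$ be the stabilizer of $\gamma$ in $\Gamma$.

\begin{lem}\label{lem:faces}
Up to a null set, $\cN$ is the disjoint union of the spaces $F_\gamma/\Gamma_\gamma$, where $\gamma$ runs over representatives of the finite set $\cS/\Gamma$. Moreover, $dr=dr_\gamma$ almost everywhere on $F_\gamma$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:ae}, the faces cover almost all of $\cT\times\cT$. If $\gamma\ne\gamma'$, some curve is disjoint from $\gamma$ and crosses $\gamma'$. Twisting along it shows that $\ell_\gamma/\ell_{\gamma'}$ is not constant. So $r_\gamma-r_{\gamma'}$ is a non-zero analytic function, and $F_\gamma\cap F_{\gamma'}$ is null. The first claim follows, as $\phi F_\gamma=F_{\phi\gamma}$ for $\phi\in\Gamma$.

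The function $r$ is differentiable almost everywhere by Lemma~\ref{lem:grad}, and $r-r_\gamma$ attains its minimum on $F_\gamma$. This gives the second claim.
\end{proof}

Let $\Phi^\gamma_t(X,Y)$ be obtained by twisting $X$ along $\gamma$ through the distance $t\ell_\gamma(X)$, and $Y$ through the distance $t\ell_\gamma(Y)$. This is the Goldman flow \cite{Gol86} of the function $\frac12(\ell_\gamma(X)^2+\ell_\gamma(Y)^2)$. It preserves $\nu$ and both lengths of $\gamma$. It commutes with $\Gamma_\gamma$, because the direction of a twist depends only on the orientation of $S$. The map $\Phi^\gamma_1$ is the diagonal action of a Dehn twist.

The next lemma is a version of the familiar fact that stretching and twisting along the same curve commute.

\begin{lem}\label{lem:inv}
The flow $\Phi^\gamma_t$ preserves $F_\gamma$.
\end{lem}

\begin{proof}
Let $(X,Y)\in F_\gamma$, and let $k$ and $f$ be as in Theorem~\ref{thm:thurston}. The map $f$ carries the geodesic $\gamma$ in $X$ onto the geodesic $\gamma$ in $Y$ with constant speed $k$, and it respects the two sides. Cut both surfaces along $\gamma$. Reglue them with the shifts $t\ell_\gamma(X)$ and $t\ell_\gamma(Y)=kt\ell_\gamma(X)$. The map $f$ is compatible with the new gluings, so it defines a homeomorphism between the new marked surfaces. This homeomorphism multiplies lengths of paths by at most $k$. Hence $r\le\log k=r_\gamma$ at $\Phi^\gamma_t(X,Y)$.
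\end{proof}

\subsection{An invariant primitive}
Let $t\mapsto H(t,X,Y)$, $0\le t\le1$, be the Weil-Petersson geodesic from $Y$ to $X$. For a form $\alpha$ on $\cT$, write $\alpha_1,\alpha_2$ for its pullbacks under the two projections, and put
\[
\mathcal I\alpha=\int_0^1\iota_{\partial_t}H^*\alpha\,dt.
\]
The homotopy formula reads
\begin{equation}\label{eq:homotopy}
\alpha_1-\alpha_2=d\,\mathcal I\alpha+\mathcal I\,d\alpha.
\end{equation}
Thus $\eta:=\mathcal I\omega$ is a smooth $\Gamma$-invariant $1$-form with $d\eta=\omega_1-\omega_2$. Define $\Gamma$-invariant vector fields $Z_1$ and $Z_2$, tangent to the first and the second factor respectively, by
\[
\eta=\iota_{Z_1}\omega_1-\iota_{Z_2}\omega_2.
\]

\begin{lem}\label{lem:Z}
For $i=1,2$, the field $Z_i$ has divergence $m$ with respect to $\nu$, and $|Z_i|\le\dWP(X,Y)$. The function $Z_ir$ is integrable on every $\cN_R$.
\end{lem}

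\begin{proof}
Restrict $d\eta=\omega_1-\omega_2$ to a slice $\cT\times\{Y\}$ or $\{X\}\times\cT$. We get $L_{Z_i}\omega=\omega$ on the slice, so $L_{Z_i}\omega^m=m\,\omega^m$ there. Since $\nu$ is a product, the divergence is $m$.

Next, $\eta(v,w)=\int_0^1\omega(\partial_tH,\mathbf J)\,dt$, where $\mathbf J$ is the Jacobi field with end values $w$ and $v$. In negative curvature $|\mathbf J|$ is convex, so $|\eta(v,w)|\le\dWP(X,Y)\max\{|v|,|w|\}$. This bounds $Z_i$.

By Lemmas~\ref{lem:grad}, \ref{lem:thin}(i) and \ref{lem:faces}, we now have $|Z_1r|\le C/s(X)$ and $|Z_2r|\le C/s(Y)$ almost everywhere on $\cN_R$. Lemma~\ref{lem:thin}(iii) finishes the proof.
\end{proof}

\subsection{Periods}
We do not know the values of $Z_ir_\gamma$ at individual points. However, the combination
\[
W_\gamma=e^{-r_\gamma}Z_1r_\gamma+e^{r_\gamma}Z_2r_\gamma
\]
has an explicit average.

\begin{prop}\label{prop:period}
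On all of $\cT\times\cT$, we have $\displaystyle\int_0^1W_\gamma\circ\Phi^\gamma_t\,dt=\sinh r_\gamma$.
\end{prop}

\begin{proof}
Take Fenchel-Nielsen coordinates in which $\gamma$ is the first curve, and let
\[
\sigma=\tfrac12\sum_i(\ell_i\,d\tau_i-\tau_i\,d\ell_i).
\]
Then $d\sigma=\omega$, and $\sigma$ is invariant under the Dehn twist $\tau_1\mapsto\tau_1+\ell_1$. This twist is also a Weil-Petersson isometry. Therefore the function $G=\mathcal I\sigma$ satisfies $G\circ\Phi^\gamma_1=G$. By \eqref{eq:homotopy}, $\eta=\sigma_1-\sigma_2-dG$.

Write $(\ell,\tau)$ and $(\ell',\tau')$ for the length and twist of $\gamma$ in $X$ and in $Y$. The flow is generated by $\xi=\ell\,\partial_\tau+\ell'\partial_{\tau'}$. The term $dG$ integrates to zero along the orbit, so
\[
\int_0^1\eta(\xi)\circ\Phi^\gamma_t\,dt=\tfrac12(\ell^2-\ell'^2)=-\ell\ell'\sinh r_\gamma.
\]
On the other hand, $\omega(\,\cdot\,,\partial_\tau)=d\ell$, and so
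\[
\eta(\xi)=\ell\,Z_1\ell-\ell'Z_2\ell'=-\ell^2Z_1r_\gamma-\ell'^2Z_2r_\gamma=-\ell\ell'\,W_\gamma.
\]
Since $\ell\ell'$ is constant along the orbit, the proposition follows.
\end{proof}

\section{The proof of the main theorems}\label{sec:proof}

\subsection{A differential equation for the volume}

\begin{lem}\label{lem:parts}
Let $A\colon\bR\to\bR$ be smooth and vanish on $[R,\infty)$ for some $R>0$. Then
\[
\int_{\cN}A'(r)\,Z_ir\,d\nu=-m\int_{\cN}A(r)\,d\nu\qquad(i=1,2).
\]
\end{lem}

\begin{proof}
Let $\psi\colon\bR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\chi_j=\psi(j+\log s(X))$. By Lemmas~\ref{lem:grad} and \ref{lem:thin}(ii), the vector field $\chi_jA(r)Z_i$ is Lipschitz with compact support on the orbifold $\cN$. Its divergence integrates to zero:
\[
\int_{\cN}\chi_j\bigl(A'(r)Z_ir+mA(r)\bigr)\,d\nu+\int_{\cN}A(r)\,Z_i\chi_j\,d\nu=0.
\]
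As $j\to\infty$, we have $\chi_j\to1$ and $Z_i\chi_j\to0$ pointwise. On $\cN_R$, we also have $|Z_i\chi_j|\le C/s(X)$ with $C$ independent of $j$. By Lemmas~\ref{lem:thin}(iii) and \ref{lem:Z}, dominated convergence applies to both integrals.
\end{proof}

\begin{prop}\label{prop:ode}
There is $c\in(0,\infty)$ such that $\nu(\cN_R)=c\sinh^{2m}R$ for all $R>0$.
\end{prop}

\begin{proof}
The function $V(R)=\nu(\cN_R)$ is non-decreasing and finite. It is positive, since $\cN_R$ contains a neighborhood of the diagonal. Put
\[
W=e^{-r}Z_1r+e^rZ_2r,
\]
and let $\varphi$ be smooth with compact support in $(0,\infty)$. By Lemma~\ref{lem:Z}, $\varphi(r)W$ is integrable on $\cN$. We compute its integral in two ways.

On $F_\gamma$, we have $r=r_\gamma$, and $W=W_\gamma$ almost everywhere. By Lemma~\ref{lem:inv}, $\Phi^\gamma_t$ induces a measure preserving flow on $F_\gamma/\Gamma_\gamma$, and it preserves $r$ there. Fubini's theorem and Proposition~\ref{prop:period} give
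\[
\int_{F_\gamma/\Gamma_\gamma}\varphi(r)W\,d\nu=\int_{F_\gamma/\Gamma_\gamma}\varphi(r)\int_0^1W_\gamma\circ\Phi^\gamma_t\,dt\,d\nu=\int_{F_\gamma/\Gamma_\gamma}\varphi(r)\sinh r\,d\nu.
\]
Summing over the faces by Lemma~\ref{lem:faces},
\begin{equation}\label{eq:one}
\int_{\cN}\varphi(r)W\,d\nu=\int_0^\infty\varphi(x)\sinh x\,dV(x).
\end{equation}

Now let $A_\pm(y)=\int_y^\infty e^{\pm x}\varphi(x)\,dx$, so that
\[
\varphi(r)W=-A_-'(r)Z_1r-A_+'(r)Z_2r.
\]
By Lemma~\ref{lem:parts} and Fubini's theorem,
\begin{equation}\label{eq:two}
\int_{\cN}\varphi(r)W\,d\nu=m\int_{\cN}(A_-+A_+)(r)\,d\nu=2m\int_0^\infty\varphi(x)\cosh x\,V(x)\,dx.
\end{equation}

By \eqref{eq:one} and \eqref{eq:two}, $V'\sinh x=2mV\cosh x$ as distributions on $(0,\infty)$. Thus $V/\sinh^{2m}x$ has zero derivative, and it equals a constant $c$ almost everywhere. As $V$ is monotone, $V=c\sinh^{2m}x$ everywhere.
\end{proof}

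\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}
Fix $X$ and work in convex coordinates. For $t=e^R-1$, let $B_t=t^{-1}(B(X,R)-X)$. This is the set of vectors $v$ such that $X+tv\in\cT$ and
\[
\frac{\ell_\gamma(X+tv)-\ell_\gamma(X)}{t}\le\ell_\gamma(X)\qquad\text{for all }\gamma\in\cS.
\]
By convexity, $B_t$ increases as $t$ decreases, and $B_t\subset P_X$. The space of projective measured laminations is compact. So, by Section~\ref{sec:coord}, the second derivatives of the functions $\ell_\gamma/\ell_\gamma(X)$ are uniformly bounded near $X$. It follows that each vector in $\theta P_X$, with $0<\theta<1$, lies in $B_t$ for small $t$. Therefore
\begin{equation}\label{eq:mono}
\frac{\vol B(X,R)}{(e^R-1)^{2m}}\ \text{ increases to }\ \vol(P_X)\ \text{ as }R\text{ decreases to }0.
\end{equation}
By Proposition~\ref{prop:ode}, the integral over $\cM$ of the quotient in \eqref{eq:mono} is
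\[
c\left(\frac{1+e^{-R}}{2}\right)^{2m}.
\]
Monotone convergence as $R\to0$ gives $c=c_S$, which proves Theorem~\ref{thm:main}.

As $R\to\infty$, the same quotient decreases to a limit, which is $a(X)$. Dominated convergence gives Corollary~\ref{cor}(ii). Finally, the inner integral in Corollary~\ref{cor}(i) unfolds to $\vol B(X,R)$. \qed

\subsection{Proof of Theorem~\ref{thm:const}(i)}
We compute $\nu(\cN_R)$ directly, which also checks Proposition~\ref{prop:ode} in this case. There is one orbit of curves $\gamma$, and $\Gamma_\gamma$ is generated by the Dehn twist. Use coordinates $(\ell,\tau)$ for $X$ and $(k\ell,\tau')$ for $Y$, and put $u(x)=\log\coth(x/2)$. For $k>1$, the face $F_\gamma$ is given by
\[
|\tau'-k\tau|\le2k\,u(\ell)-2u(k\ell);
\]
see \cite[\S5]{DLRT}. Indeed, the curves crossing $\gamma$ once have lengths $|\tau+j\ell|+2u(\ell)+o(1)$ as $j\to\pm\infty$, which forces this inequality. The two cases of equality are stretch lines along laminations containing $\gamma$, and convexity gives the points in between.

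We have $u(x)=2\sum_{j\text{ odd}}e^{-jx}/j$, so $\int_0^\infty x^2u(x)\,dx=\pi^4/24$. The twist $\tau$ ranges over $[0,\ell]$, and the length of $\gamma$ in $Y$ contributes $\ell\,dk$. By Lemma~\ref{lem:faces},
\begin{align*}
\nu(\cN_R)&=\int_1^{e^R}\!\!\int_0^\infty4\ell^2\bigl(k\,u(\ell)-u(k\ell)\bigr)\,d\ell\,dk\\
&=\frac{\pi^4}{6}\int_1^{e^R}(k-k^{-3})\,dk=\frac{\pi^4}{3}\sinh^2R.
\end{align*}
With our conventions $\vol(\cM)=\pi^2/6$, and the claim follows. \qed

\subsection{Proof of Theorem~\ref{thm:const}(ii)}
Constants are now absolute. By Theorem~\ref{thm:main}, it suffices to show that $C^{-g}\le c_S/\vol(\cM)\le C^g$ for all large $g$.

For the upper bound, consider a stretch map $X\to Y$ with Lipschitz constant $k$. On each of the $4g-4$ ideal triangles, it fixes the central region. On each of the three spikes $\{0\le x\le1,\ y\ge1\}$ it is $(x,y)\mapsto(x,y^k)$ \cite[\S2]{Thu}. Its singular values there are $k$ and $y^{1-k}$, and they differ by at most $(k-1)(1+\log y)$. Energy minus area is half the integral of the square of this difference, so it is at most $Cg(k-1)^2$.

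The least energy of a map $X\to Y$, as a function of $Y$, has its minimum at $X$, where it equals the area. Its Hessian there is an absolute multiple of the Weil-Petersson metric \cite{Wolf}. Hence stretch lines have Weil-Petersson speed at most $C\sqrt g$, and $\dWP\le C\sqrt g\,\dTh$ by Theorem~\ref{thm:thurston}(ii). By \eqref{eq:mono}, for every $X$,
\[
\vol(P_X)\le\frac{(Cg)^m}{m!}\le C^g.
\]

For the lower bound, Mirzakhani \cite[Theorem 4.2]{Mir13} provides an absolute $\epsilon_0>0$ such that $\{s\ge\epsilon_0\}$ has at least half the volume of $\cM$ for large $g$. Let $X$ lie in this set. Choose at most $Cg$ discs of radius $\epsilon_0/2$, with centered conformal coordinates $z_j$ onto the unit disc, such that the sets $\{|z_j|\le1/2\}$ cover $X$. Expand the quadratic differential of $v\in T_X\cT$ as
\[
q=\sum_{i\ge0}a_{ij}(v)\,z_j^i\,dz_j^2.
\]
Orthogonality of the monomials gives $|a_{ij}(v)|\le C\sqrt{i+1}\,|v|$.

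Let $\Sigma$ be the set of $v$ such that $|\operatorname{Re}a_{ij}(v)|$ and $|\operatorname{Im}a_{ij}(v)|$ are at most $i+1$ for all $i,j$. On $\Sigma$ we have $\sup|q|\le C$, so $\Sigma\subset C\,P_X$ by \eqref{eq:sup}. By \v{S}id\'ak's inequality \cite{Sid}, the standard Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. For a standard normal variable $\zeta$, we obtain
\[
\vol(\Sigma)\ge\prod_j\prod_{i\ge0}\mathbb P\bigl(|\zeta|\le\sqrt{i+1}/C\bigr)^2\ge C^{-g},
\]
because the Gaussian density is at most $1$ and the inner product converges to a positive number. Hence $\vol(P_X)\ge C^{-g}$ on at least half of $\cM$. \qed

\section{Questions}\label{sec:questions}

\subsection{The constant}
The Weil-Petersson volume of $\cM$ is an intersection number on the Deligne-Mumford compactification. Our proof suggests that $c_S$ is one too, on a space obtained from $\cN_R$ by collapsing the twist circles in its boundary.

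\begin{question}
Is $c_S$ a rational multiple of $\pi^{4m}$? Can it be computed by a recursion on the topology of $S$?
\end{question}

\subsection{Simple groups}
Let $S$ be closed and let $\mathsf{G}$ be a split simple group. For a Hitchin representation $\rho$, let $\ell_\gamma(\rho)$ be the Riemannian translation length of $\rho(\gamma)$, scaled to agree with hyperbolic length on the Fuchsian locus.

\begin{question}
What is the volume, modulo the mapping class group, of the set of pairs $(X,\rho)$ with $\ell_\gamma(\rho)\le e^R\ell_\gamma(X)$ for all closed curves $\gamma$?
\end{question}

Our argument does not answer this. Proposition~\ref{prop:ae} and Lemma~\ref{lem:inv} both use an optimal Lipschitz map that stretches a lamination maximally, and we have no substitute for such a map when the target contains flats.

\begin{thebibliography}{99}

\bibitem{AKKLJ} H. An, H. Kim, M. Kim, S. Lee and H. Jung, \emph{The thick part of the $\mathrm{PSL}_n(\mathbb R)$-Hitchin-Riemann moduli space has infinite volume}, arXiv:2607.06554.

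\bibitem{AH} F. Arana-Herrera, \emph{Effective mapping class group dynamics III: Counting filling closed curves on surfaces}, arXiv:2106.11386.

\bibitem{ABEM} J. Athreya, A. Bufetov, A. Eskin and M. Mirzakhani, \emph{Lattice point asymptotics and volume growth on Teichm\"uller space}, Duke Math. J. \textbf{161} (2012).

\bibitem{Ben} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. \textbf{7} (1997).

\bibitem{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara and J. Souto, \emph{Shearing coordinates and convexity of length functions on Teichm\"uller space}, Amer. J. Math. \textbf{135} (2013).

\bibitem{BS} J. Birman and C. Series, \emph{Geodesics with bounded intersection number on surfaces are sparsely distributed}, Topology \textbf{24} (1985).

\bibitem{Bos} M. Boshernitzan, \emph{Quantitative recurrence results}, Invent. Math. \textbf{113} (1993).

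\bibitem{Bro} J. Brock, \emph{The Weil-Petersson metric and volumes of 3-dimensional hyperbolic convex cores}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem{Bus} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{Cao} S. Cao, \emph{Localization and recursion of weighted Goldman volume on $\mathrm{SL}(3,\mathbb R)$-Hitchin component}, arXiv:2610.37317.

\bibitem{CJ} S. Choi and H. Jung, \emph{The volumes of the Hitchin-Riemann moduli spaces are infinite}, arXiv:2305.10093.

\bibitem{DH} J. Duistermaat and G. Heckman, \emph{On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. \textbf{69} (1982).

\bibitem{DLRT} D. Dumas, A. Lenzhen, K. Rafi and J. Tao, \emph{Coarse and fine geometry of the Thurston metric}, Forum Math. Sigma \textbf{8} (2020).

\bibitem{Gol84} W. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984).

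\bibitem{Gol86} W. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986).

\bibitem{Ker83} S. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. \textbf{117} (1983).

\bibitem{Ker85} S. Kerckhoff, \emph{Earthquakes are analytic}, Comment. Math. Helv. \textbf{60} (1985).

\bibitem{Mir07} M. Mirzakhani, \emph{Weil-Petersson volumes and intersection theory on the moduli space of curves}, J. Amer. Math. Soc. \textbf{20} (2007).

\bibitem{Mir13} M. Mirzakhani, \emph{Growth of Weil-Petersson volumes and random hyperbolic surfaces of large genus}, J. Differential Geom. \textbf{94} (2013).

\bibitem{RS} K. Rafi and J. Souto, \emph{Geodesic currents and counting problems}, Geom. Funct. Anal. \textbf{29} (2019).

\bibitem{Sid} Z. \v{S}id\'ak, \emph{Rectangular confidence regions for the means of multivariate normal distributions}, J. Amer. Statist. Assoc. \textbf{62} (1967).

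\bibitem{Sun} Z. Sun, \emph{Volume of the moduli space of unmarked bounded positive convex $\mathbb{RP}^2$ structures}, preprint, 2020.

\bibitem{Thu} W. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039; in Collected works, Vol.~I, Amer. Math. Soc., 2022.

\bibitem{Wolf} M. Wolf, \emph{The Teichm\"uller theory of harmonic maps}, J. Differential Geom. \textbf{29} (1989).

\bibitem{Wol85} S. Wolpert, \emph{On the Weil-Petersson geometry of the moduli space of curves}, Amer. J. Math. \textbf{107} (1985).

\bibitem{Wol86} S. Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. \textbf{85} (1986).

\bibitem{Wol87} S. Wolpert, \emph{Geodesic length functions and the Nielsen problem}, J. Differential Geom. \textbf{25} (1987).

\end{thebibliography}
\end{document}
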